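\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\newcommand{\Smooth}{C^\infty(\Xi_u,\End(\cV_\Xi))}
\newcommand{\Ltwo}{L_2(\Xi_u,\End(\cV_\Xi),\mu_{Pl})}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

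\begin{document}
\title[Wave packets and generating series]{Wave packets and generating series for an affine Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $\cH=\cH(\cR,q)$ be the affine Hecke algebra of a based root datum $\cR$, with arbitrary positive labels $q$. It has a standard basis $N_w$, indexed by the affine Weyl group $W$. The series $\sum h_wN_w$ with square summable coefficients form a Hilbert space $L_2(\cH)$, and those with rapidly decreasing coefficients form the Schwartz algebra $\cS$.

Opdam's Plancherel theorem \cite{O} describes $L_2(\cH)$ by means of the Fourier transform $\cF(h)(\xi)=\pi(\xi,h)$. Here $\xi$ runs through a finite union of compact tori, and $\pi(\xi)$ is a finite dimensional representation induced from a discrete series representation. Delorme and Opdam \cite{DO} proved that $\cF$ carries $\cS$ isomorphically onto the algebra of smooth sections that are equivariant for the standard intertwining operators. From this they derived analogs of Harish-Chandra's completeness theorem and of Langlands' disjointness theorem, and the structure of the reduced $C^*$-algebra of $\cH$. In this paper we give a short proof of their theorem, in its full form (Theorem \ref{thm:main}).

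The difficult point is that the adjoint $\cJ$ of $\cF$, the wave packet operator, takes smooth data to rapidly decreasing functions. The proof in \cite{DO} follows the method of Harish-Chandra \cite{HC}. It defines constant terms of matrix coefficients, computes them with Lusztig's first reduction theorem \cite{Lu} and double cosets in the Weyl group, and shows that they become regular after division by the $c$-function. It then estimates the error terms by spectral projections, and concludes by induction on the rank. Our proof uses none of these steps.

We argue as follows. Up to finitely many left and right translations, the $N_w$ are monomials $\theta_{x_1}^{n_1}\cdots\theta_{x_d}^{n_d}$ in dominant elements of the Bernstein subalgebra. The eigenvalues of $\pi(\xi,\theta_x)$ are monomials in $\xi$. So Cramer's rule shows that the generating series of the matrices $\pi(\xi,N_w)$ is rational, with a product of binomials as denominator. This property survives taking a Fourier coefficient in $\xi$, and hence the wave packet of a character of the torus has a generating series with denominator $\prod(1-az^v)$. Only the factors with $|a|=1$ could prevent exponential decay. But wave packets are square summable by the Plancherel theorem, and this forces those factors to cancel. The resulting estimate is uniform enough to be summed over the Fourier series of a smooth section.

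The closest earlier work, apart from \cite{DO}, is that of Delorme, Harinck and Sakellaridis \cite{DHS} on $p$-adic spherical varieties. It gives in particular a new proof of Harish-Chandra's theorem \cite{W} for $p$-adic groups, starting from the $L_2$-theory of Sakellaridis and Venkatesh \cite{SV}. The idea of excluding poles by an a priori $L_2$-bound is theirs. They apply it to normalized Eisenstein integrals and scattering operators, within a theory of asymptotics. We apply it to the generating series of the wave packet itself, which makes such a theory unnecessary. A related removal of singularities, from boundedness, is used in \cite{DO}, where it is attributed to \cite{BCD}. The rationality of the series that counts nonnegative solutions of linear equations goes back to Elliott and MacMahon; see \cite{St} and \cite{X}. We prove the uniform version that we need.

Besides the Bernstein presentation, we quote only results of \cite{O}. They are stated in Sections \ref{sec:hecke} and \ref{sec:fourier}. All of them are also assumed in \cite{DO}, and all that they say about a wave packet is that it lies in $L_2(\cH)$. No result of \cite{DO} is used.

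Sections \ref{sec:hecke} and \ref{sec:fourier} fix the notation, and Section \ref{sec:main} states the Main Theorem. The generating series is computed in Section \ref{sec:series}, and the theorem is proved in Section \ref{sec:proof}. The first appendix contains two elementary lemmas on formal series, and the second the one property of the $c$-function that we need.

\section{The affine Hecke algebra and the Schwartz algebra}\label{sec:hecke}

Our notation is that of \cite{O} and \cite{DO}. We write $\Z_+=\{0,1,2,\dots\}$, and $|n|=\sum|n_i|$ for a vector $n$ with coordinates $n_i$. The constants $C$ and $C_k$ may change from line to line.

\subsection{The root datum and the affine Weyl group}
Let $\cR=(X,Y,R_0,R_0^\vee,F_0)$ be a reduced root datum with simple roots $F_0$, and let $d$ be the rank of $X$. Let $W_0$ be its Weyl group, and let $l$ be the length function of $W=W_0\ltimes X$. We denote by $X^+$ the cone of dominant elements, and we put $Z_X=X^+\cap(-X^+)$.

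Fix a basis of $Z_X$. For $x\in X$, let $x^0$ be the projection of $x$ to $\Q Z_X$ along $\Q R_0$, and let $\|x^0\|$ be the sum of the absolute values of its coordinates. The function $\cN(w)=l(w)+\|w(0)^0\|$ is subadditive on $W$. If $2\rho^\vee$ is the sum of the positive coroots, then
\begin{equation}\label{eq:norm}
\cN(x)=\langle x,2\rho^\vee\rangle+\|x^0\|\qquad(x\in X^+).
\end{equation}

\subsection{The Iwahori--Hecke algebra and its completions}
Let $q$ be a positive label function on $W$. The algebra $\cH$ has the basis $N_w$ $(w\in W)$. Its relations are $N_wN_{w'}=N_{ww'}$ when $l(ww')=l(w)+l(w')$, and $(N_s-q(s)^{1/2})(N_s+q(s)^{-1/2})=0$ for the simple affine reflections $s$.

The map $x\mapsto N_x$ on $X^+$ extends to a homomorphism $x\mapsto\theta_x$ from $X$ to $\cH^\times$. Let $\cA$ be the span of the $\theta_x$. By the Bernstein presentation (see \cite{Lu}), the $N_w\theta_x$ with $w\in W_0$ and $x\in X$ form a basis of $\cH$, and
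\begin{equation}\label{eq:cross}
\theta_xN_s-N_s\theta_{s(x)}\in\cA
\end{equation}
for each simple reflection $s$ of $W_0$.

Let $L_2(\cH)$ be the Hilbert space with orthonormal basis $N_w$. Inner products are conjugate linear in the first variable. Left and right multiplication by an element of $\cH$ are bounded operators on $L_2(\cH)$ (\cite{O}, Section 2). The Schwartz algebra $\cS$ is the completion of $\cH$ for the norms
\[
p_k(h)=\sup_{w\in W}|(N_w,h)|\,(1+\cN(w))^k\qquad(k\in\Z_+).
\]
The product of $\cH$ extends continuously and makes $\cS$ a Fr\'echet algebra (\cite{O}, Theorem 6.5).

\subsection{Sectors}
\begin{dfn}
A sector is a family
\[
h_n=h'\,\theta_{x_1}^{n_1}\cdots\theta_{x_d}^{n_d}\,h''\qquad(n\in\Z_+^d),
\]
where $h',h''\in\cH$, and $x_1,\dots,x_d\in X^+$ are linearly independent.
\end{dfn}

The following reduction is a variant of the one made in \cite{O} and \cite{DO}.

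\begin{lem}\label{lem:sector}
There are finitely many sectors and a constant $C$ such that every $N_w$ is a member $h_n$ of one of these sectors, with
\[
C^{-1}(1+|n|)\le 1+\cN(w)\le C(1+|n|).
\]
In particular $\sum_w(1+\cN(w))^{-d-1}<\infty$, and $\cS$ embeds continuously in $L_2(\cH)$.
\end{lem}

\begin{proof}
Write $w=uxv$ with $u,v\in W_0$ and $x\in X^+$. For a simple reflection $s$ and any $y\in W$ we have $N_{sy}=N_s^{\pm1}N_y$ and $N_{ys}=N_yN_s^{\pm1}$, for suitable signs. Hence $N_w=h'\theta_xh''$, where $h'$ and $h''$ belong to a fixed finite subset of $\cH$.

Fix a positive multiple in $\Z R_0$ of each fundamental weight. Adjoin the basis vectors of $Z_X$, with signs chosen so that $x$ is a nonnegative real combination of the resulting vectors $x_1,\dots,x_d$. Taking integer parts gives $x=x_0+\sum n_ix_i$, with $n\in\Z_+^d$ and $x_0$ in a fixed finite set. We absorb $\theta_{x_0}$ into $h'$.

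By subadditivity, $\cN(w)$ differs by a bounded amount from $\cN(\sum n_ix_i)$. By \eqref{eq:norm} the latter equals $\sum n_i\cN(x_i)$, and every $\cN(x_i)$ is positive.
\end{proof}

\section{Fourier transform}\label{sec:fourier}

\subsection{Standard induction data}
Let $P\subset F_0$. Let $R_P$ and $W_P$ be the corresponding root system and Weyl group, and let $W^P$ be the set of shortest representatives of $W_0/W_P$. The algebra $\cA$ and the $N_w$ with $w\in W_P$ generate a subalgebra $\cH^P$, and $\cH=\bigoplus_{w\in W^P}N_w\cH^P$.

Put $X_P=X/(X\cap(R_P^\vee)^\perp)$ and $X^P=X/(X\cap\Q R_P)$. These are the character lattices of subtori $T_P$ and $T^P$ of $\operatorname{Hom}(X,\C^\times)$. Let $T^P_u$ be the compact form of $T^P$, with normalized Haar measure $dt$. Let $\cH_P$ be the affine Hecke algebra with lattice $X_P$, root system $R_P$ and the restricted labels. For $t\in T^P$ there is a homomorphism
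\[
\phi_t:\cH^P\to\cH_P,\qquad \phi_t(\theta_xN_w)=x(t)\,\theta_{\bar x}N_w\qquad(w\in W_P),
\]
where $\bar x$ is the image of $x$ in $X_P$.

Let $\Delta_P$ be a set of representatives of the irreducible subrepresentations $(V_\delta,\delta)$ of $L_2(\cH_P)$. This set is finite (\cite{O}, Lemma 3.31 and Corollary 7.12). By Casselman's criterion (\cite{O}, Lemma 2.22),
\begin{equation}\label{eq:cass}
\text{the eigenvalues of $\delta(\theta_y)$ have modulus at most $1$ for $y\in X_P^+$.}
\end{equation}

Let $\Xi_u$ be the set of triples $\xi=(P,\delta,t)$ with $\delta\in\Delta_P$ and $t\in T^P_u$. It is a finite disjoint union of compact tori $\Xi_{P,\delta,u}\simeq T^P_u$. We realize $\pi(\xi)=\operatorname{Ind}_{\cH^P}^{\cH}(\delta\circ\phi_t)$ on the Hilbert space
\[
i(V_\delta)=\bigoplus_{w\in W^P}N_w\otimes V_\delta,
\]
which does not depend on $t$. For fixed $h\in\cH$, the entries of $\pi(\xi,h)$ are then Laurent polynomials in $t$. The spaces $i(V_\delta)$ form a bundle $\cV_\Xi$ on $\Xi_u$, trivial on each component. On $\End(i(V_\delta))$ we use the inner product $\tr(B^*B')$ and its norm.

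Let $\cW$ be the finite groupoid whose arrows from $P$ to $Q$ are the pairs $g=(\kappa,w)$ with $\kappa\in T_Q\cap T^Q$, $w\in W_0$ and $w(P)=Q$. It acts on $\Xi_u$ by $g(P,\delta,t)=(Q,\delta^g,\kappa w(t))$, where $\delta^g$ is the transport of $\delta$ by the isomorphism $\cH_P\to\cH_Q$ attached to $g$. There are unitary operators $\pi(g,\xi)$ that intertwine $\pi(\xi)$ with $\pi(g\xi)$, are smooth in $\xi\in\Xi_u$, and are multiplicative in $g$ up to scalars (\cite{O}, Theorems 4.33 and 4.38 and Corollary 4.34). Conjugation by them defines an action of $\cW$ on the sections of $\End(\cV_\Xi)$. A superscript $\cW$ denotes the equivariant sections. The averaging projection onto them is
\[
p_\cW(\sigma)(\xi)=|\cW_\xi|^{-1}\sum_{g\in\cW_\xi}\pi(g,\xi)^{-1}\sigma(g\xi)\,\pi(g,\xi),
\]
where $\cW_\xi$ is the set of arrows with source $P$.

\subsection{Fourier transform on $L_2(\cH)$}
Let $W_Pr_P\subset T_P$ be the central character of $\delta$. The $c$-function on $\Xi_{P,\delta,u}$ is
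\begin{equation}\label{eq:c}
c(\xi)=\prod_{\alpha\in R_{0,+}\setminus R_{P,+}}
\frac{\bigl(1+q_{\alpha^\vee/2}^{-1/2}\,\alpha(r_Pt)^{-1}\bigr)
\bigl(1-q_{\alpha^\vee/2}^{-1/2}q_{\alpha^\vee}^{-1}\,\alpha(r_Pt)^{-1}\bigr)}
{1-\alpha(r_Pt)^{-2}} .
\end{equation}
Here $q_{\alpha^\vee}$ and $q_{\alpha^\vee/2}$ are the positive root labels determined by $q$, with $q_{\alpha^\vee/2}=1$ unless $\alpha^\vee\in2Y$. On $\Xi_{P,\delta,u}$ the Plancherel measure has the form
\[
d\mu_{Pl}(\xi)=\mu_{P,\delta}\,|c(\xi)|^{-2}\,dt,
\]
with a constant $\mu_{P,\delta}>0$ whose value we shall not need.

\begin{thm}[\cite{O}, Theorem 4.43 and Corollary 4.45]\label{thm:planch}
The map $\cF(h)(\xi)=\pi(\xi,h)$ extends from $\cH$ to an isometry
\[
\cF:L_2(\cH)\to\Ltwo,
\]
whose image is the space of $\cW$-equivariant sections. Its adjoint $\cJ$ satisfies $\cJ\cF=\id$ and $\cF\cJ=p_\cW$.
\end{thm}

Taking $h=1$ shows that $\mu_{Pl}$ is a finite measure.

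\section{Main Theorem}\label{sec:main}

We give $\Smooth$ its usual Fr\'echet algebra structure.

\begin{dfn}
Let $\cC=c\cdot\Smooth$, with the topology for which $\sigma\mapsto c\sigma$ is an isomorphism from $\Smooth$ onto $\cC$.
\end{dfn}

The form of $\mu_{Pl}$ shows that $\cC$ consists of square integrable sections. Since $c^{-1}$ is smooth (Proposition \ref{prop:c}), the inclusion of $\Smooth$ in $\cC$ is well defined and continuous. Thus
\begin{equation}\label{eq:incl}
\Smooth\subset\cC\subset\Ltwo.
\end{equation}

\begin{thm}[Delorme--Opdam]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(i)] The restriction $\cF_\cS$ of $\cF$ to $\cS$ is an isomorphism of Fr\'echet algebras from $\cS$ onto $\Smooth^\cW$.
\item[(ii)] The restriction $\cJ_\cC$ of $\cJ$ to $\cC$ is a continuous surjection onto $\cS$.
\item[(iii)] One has $\cJ_\cC\cF_\cS=\id_\cS$ and $\cF_\cS\cJ_\cC=p_\cW|_\cC$. In particular, $p_\cW$ projects $\cC$ continuously onto $\Smooth^\cW$.
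\end{enumerate}
\end{thm}

This is Theorem 4.3 of the 2003 preprint of \cite{DO}, and Theorem 5.3 of the published version.

\section{Generating series of the matrices $\pi(\xi,h)$}\label{sec:series}

From here until Subsection \ref{sub:end} we work on one component $\Xi_{P,\delta,u}$. We put $V=i(V_\delta)$ and write $t$ in place of $\xi$. For $m\in X^P$ we write $t^m$ for $m(t)$, and $|m|$ for the norm of $m$ in a fixed basis of $X^P$.

The next lemma is well known; compare the proof of Proposition 4.20 in \cite{O}.

\begin{lem}\label{lem:eigen}
For $x\in X^+$, the polynomial $\det(1-z\pi(t,\theta_x))$ is a product of $\dim V$ factors $1-azt^m$, where $m\in X^P$ and $|a|\le1$, and neither $m$ nor $a$ depends on $t$.
\end{lem}

\begin{proof}
By \eqref{eq:cross} and induction on the length of $w\in W_0$,
\[
\theta_xN_w\in N_w\theta_{w^{-1}x}+\sum_{v\in W_0,\ l(v)<l(w)}N_v\cA .
\]
Each $N_v\cA$ lies in $N_{v'}\cH^P$ for some $v'\in W^P$ with $l(v')\le l(v)$. So $\pi(t,\theta_x)$ is block triangular when $W^P$ is ordered by length. Its diagonal blocks are $(w^{-1}x)(t)\,\delta(\theta_{\overline{w^{-1}x}})$, for $w\in W^P$. As $w(P)$ consists of positive roots, $\overline{w^{-1}x}$ is dominant in $X_P$. Now apply \eqref{eq:cass}.
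\end{proof}

\begin{prop}\label{prop:series}
Let $(h_n)$ be a sector, and put $s=d\dim V$. In the ring of formal power series in $z=(z_1,\dots,z_d)$ we have
\begin{equation}\label{eq:series}
\sum_{n\in\Z_+^d}\pi(t,h_n)\,z^n
=\frac{M(t,z)}{\prod_{j=1}^s(1-u_jt^{m_j})}
=M(t,z)\sum_{\beta\in\Z_+^s}u^\beta\,t^{A\beta}.
\end{equation}
Here $M(t,z)$ is an $\End(V)$-valued polynomial in $z$ and Laurent polynomial in $t$. Each $u_j$ stands for a monomial $a_jz_{i(j)}$ with $|a_j|\le1$. The $m_j$ belong to $X^P$, and $A\beta=\sum\beta_jm_j$.
\end{prop}

\begin{proof}
The left hand side equals
\[
\pi(t,h')\prod_{i=1}^d\bigl(1-z_i\pi(t,\theta_{x_i})\bigr)^{-1}\pi(t,h'').
\]
Invert each factor by Cramer's rule, and use Lemma \ref{lem:eigen}.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Uniform estimates for $\pi(\xi,N_w)$}

\begin{prop}\label{prop:growth}
Let $\partial$ be a translation invariant differential operator of order $k$ on $T^P_u$. There is a constant $C$ such that
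\[
\|\partial\pi(t,N_w)\|\le C(1+\cN(w))^{s+k}\qquad(t\in T^P_u,\ w\in W).
\]
\end{prop}

\begin{proof}
Only the $\beta$ with $|\beta|\le|n|$ contribute to the coefficient of $z^n$ in \eqref{eq:series}. Hence $\pi(t,h_n)$ is a sum of at most $C(1+|n|)^s$ terms $Bt^m$, with $\|B\|\le C$ and $|m|\le C(1+|n|)$. Differentiate termwise and apply Lemma \ref{lem:sector}.
\end{proof}

\subsection{Wave packets}
By Proposition \ref{prop:c} we can write $c^{-1}=\nu/\omega$, where $\nu$ and $\omega$ are Laurent polynomials and $\omega$ has no zero on $T^P_u$. For $m\in X^P$ and $h\in\cH$ we put
\[
\Phi_m(h)=\int_{T^P_u}t^{-m}\,\nu(t)\,\pi(t,h)\,dt\ \in\End(V).
\]

\begin{thm}\label{thm:est}
For each $k\in\Z_+$ there is a constant $C_k$ such that
\[
(1+\cN(w))^k\,\|\Phi_m(N_w)\|\le C_k(1+|m|)^k\qquad(w\in W,\ m\in X^P).
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:sector} it is enough to prove that, for a fixed sector,
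\begin{equation}\label{eq:goal}
(1+|n|)^k\,\|\Phi_m(h_n)\|\le C_k(1+|m|)^k .
\end{equation}
We establish two properties of the series $g_m(z)=\sum_n\Phi_m(h_n)z^n$.

\emph{First, its coefficients are bounded uniformly in $m$, and for each $m$ they tend to zero.} We have $|\nu|\le C|c|^{-1}$ on $T^P_u$. By the Cauchy--Schwarz inequality and Theorem \ref{thm:planch},
\[
\|\Phi_m(h)\|^2\le C\int_{T^P_u}\|\pi(t,h)\|^2\,|c(t)|^{-2}\,dt\le C\,(h,h),
\]
with $C$ independent of $m$. Multiplication by $h'$ and $h''$ is bounded. Hence the maps $h\mapsto\Phi_m(h'hh'')$ are uniformly bounded on $L_2(\cH)$. The elements $\theta_{x_1}^{n_1}\cdots\theta_{x_d}^{n_d}=N_{\sum n_ix_i}$ are orthonormal, so Bessel's inequality gives the assertion.

\emph{Second, there is a product $D(z)$ of binomials, independent of $m$, such that $Dg_m$ is a polynomial of degree at most $C(1+|m|)$.} Write $\nu(t)M(t,z)$ as a finite sum $\sum_{m'}M_{m'}(z)t^{m'}$. Multiply \eqref{eq:series} by $\nu(t)$ and take the coefficient of $t^m$. This gives
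\[
g_m(z)=\sum_{m'}M_{m'}(z)\,\Gamma_{m-m'}(u),
\qquad\text{where}\quad
\Gamma_m(u)=\sum_{\beta\in\Z_+^s,\ A\beta=m}u^\beta .
\]
Let $D=\prod_{\gamma\in G}(1-u^\gamma)$ be the product supplied by Lemma \ref{lem:count}. The substitution $u_j=a_jz_{i(j)}$ does not raise degrees, and it turns each $1-u^\gamma$ into a binomial $1-az^v$ with $v\neq0$. This proves the assertion.

We now regard $g_m$ as a series on $\Z^d$, with zero coefficients outside $\Z_+^d$. By the two properties, Lemma \ref{lem:divide}(iii) applies to each matrix entry of $g_m$, with $R=C(1+|m|)$. It yields \eqref{eq:goal}.
\end{proof}

\begin{cor}\label{cor:wave}
The map $\sigma\mapsto\cJ(c\sigma)$ is continuous from $C^\infty(T^P_u,\End(V))$ to $\cS$. Here $\sigma$ is extended by zero to the other components of $\Xi_u$.
\end{cor}

\begin{proof}
Expand the smooth function $\omega(t)^{-1}\sigma(t)^*$ in its Fourier series $\sum_mB_mt^{-m}$. Since $\cJ$ is adjoint to $\cF$, and $\bar c\,|c|^{-2}=\nu/\omega$, we have
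\begin{align*}
(\cJ(c\sigma),N_w)
&=\mu_{P,\delta}\int_{T^P_u}\tr\bigl(\sigma(t)^*\pi(t,N_w)\bigr)\frac{\nu(t)}{\omega(t)}\,dt\\
&=\mu_{P,\delta}\sum_m\tr\bigl(B_m\Phi_m(N_w)\bigr).
\end{align*}
Theorem \ref{thm:est} now gives
\[
p_k(\cJ(c\sigma))\le C_k\sum_m(1+|m|)^k\|B_m\|,
\]
and the right hand side is a continuous seminorm of $\sigma$.
\end{proof}

\subsection{End of the proof of the Main Theorem}\label{sub:end}
Let $h\in\cS$. By Proposition \ref{prop:growth} and Lemma \ref{lem:sector}, the series $\sum_w(N_w,h)\cF(N_w)$ converges in $\Smooth$, and its sum depends continuously on $h$. The sum is equivariant because each term is. It equals $\cF(h)$ because $\mu_{Pl}$ is finite. So $\cF_\cS$ is a continuous map into $\Smooth^\cW$. It is multiplicative on the dense subalgebra $\cH$, and therefore on $\cS$.

There are finitely many components, so Corollary \ref{cor:wave} shows that $\cJ_\cC:\cC\to\cS$ is continuous. In view of \eqref{eq:incl}, the identities of Theorem \ref{thm:planch} restrict to
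\[
\cJ_\cC\cF_\cS=\id_\cS,\qquad \cF_\cS\cJ_\cC=p_\cW|_\cC .
\]
By the first, $\cJ_\cC$ is surjective and $\cF_\cS$ is injective. By the second, $\cF_\cS\cJ_\cC$ fixes every smooth equivariant section. Thus $\cF_\cS$ is onto $\Smooth^\cW$, and its inverse is the restriction of $\cJ_\cC$, which is continuous. Finally, $p_\cW|_\cC$ is the composite of two continuous surjections and is the identity on its image. This proves (i), (ii) and (iii).\qed

\section{Appendix: Series with binomial denominators}

Let $L$ be a lattice, with a norm $|\cdot|$ on $\R\otimes L$. A \emph{series} on $L$ is a formal sum $g=\sum_{n\in L}g(n)z^n$ with complex coefficients. It has \emph{degree at most} $R$ if $g(n)=0$ whenever $|n|>R$. A series can be multiplied by a Laurent polynomial. A \emph{binomial} is a Laurent polynomial $1-az^v$ with $a\in\C$ and $0\ne v\in L$.

\begin{lem}\label{lem:divide}
Let $D$ be a product of binomials, and let $D_1$ be the product of those factors for which $|a|\ne1$. Let $g$ be a series with $g(n)\to0$ as $|n|\to\infty$, and suppose that $Dg$ has degree at most $R$, where $R\ge0$. Then:
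\begin{enumerate}
\item[(i)] $D_1g$ has degree at most $R$;
\item[(ii)] $|g(n)|\le Ce^{-\epsilon(|n|-R)}\sup|g|$ for all $n$;
\item[(iii)] $(1+|n|)^k|g(n)|\le C_k(1+R)^k\sup|g|$ for all $n$ and all $k\in\Z_+$.
\end{enumerate}
The constants $C$, $C_k$ and $\epsilon>0$ do not depend on $g$ or $R$.
\end{lem}

\begin{proof}
(i) We remove the factors with $|a|=1$ one at a time. So suppose that $|a|=1$, that the coefficients of $f$ tend to zero, and that $(1-az^v)f$ has degree at most $R$. Then $|f(n)|=|f(n-v)|$ whenever $|n|>R$. Fix $n$ with $|n|>R$. The ball of radius $R$ is convex, so it misses one of the two half-lines $n\pm\Z_+v$. Along that half-line $|f|$ is constant and tends to zero. Hence $f(n)=0$.

(ii) If $|a|<1$, the binomial $1-az^v$ has the inverse $\sum_{j\ge0}a^jz^{jv}$. If $|a|>1$, it has the inverse $-\sum_{j\ge1}a^{-j}z^{-jv}$. So $D_1$ has an inverse $E$ with $\sum|E(n)|e^{\epsilon|n|}<\infty$ for some $\epsilon>0$. Absolutely summable series form an algebra that acts on bounded series, and therefore $g=E(D_1g)$. By (i),
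\[
|g(n)|\le\sup|D_1g|\sum_{|n'|\ge|n|-R}|E(n')|\le Ce^{-\epsilon(|n|-R)}\sup|g| .
\]

(iii) This is clear for $|n|\le R$. For $|n|>R$ it follows from (ii) and the inequality $1+|n|\le(1+R)(1+|n|-R)$.
\end{proof}

\begin{lem}\label{lem:count}
Let $A:\Z^s\to L$ be a homomorphism. For $m\in L$, let $\Gamma_m(u)$ be the sum of the monomials $u^\beta$ with $\beta\in\Z_+^s$ and $A\beta=m$. There are a finite set $G$ of nonzero elements of $\Z_+^s\cap\ker A$ and a constant $C$ such that, for all $m$, the series
\[
\prod_{\gamma\in G}(1-u^\gamma)\cdot\Gamma_m(u)
\]
has degree at most $C(1+|m|)$.
\end{lem}

\begin{proof}
Call $I\subset\{1,\dots,s\}$ \emph{free} if no nonzero element of $\Z_+^s\cap\ker A$ is supported in $I$. For each $I$ that is not free, choose one such element. Let $G$ be the set of chosen elements, and put $b=\sum_{\gamma\in G}|\gamma|$.

If $I$ is free, the rational polyhedral cone $\{y\in\R_{\ge0}^I\mid Ay=0\}$ has no nonzero lattice point, so it is zero. By compactness there is a constant $C$ such that, for all free $I$,
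\begin{equation}\label{eq:free}
|y|\le C|Ay|\qquad(y\in\R_{\ge0}^I).
\end{equation}

Suppose that $u^\beta$ occurs in the product with a nonzero coefficient. Then $\beta\in\Z_+^s$ and $A\beta=m$. The coefficient is the sum of $(-1)^{|H|}$ over the subsets $H\subset G$ such that
\begin{equation}\label{eq:cond}
\beta_j\ge\sum_{\gamma\in H}\gamma_j\qquad(j=1,\dots,s).
\end{equation}
Let $I=\{j\mid\beta_j\ge b\}$. The inequalities \eqref{eq:cond} with $j\in I$ hold for every $H$. If some $\gamma\in G$ were supported in $I$, then adding $\gamma$ to $H$, or removing it, would not affect \eqref{eq:cond}. The terms would then cancel in pairs. So $I$ is free.

Write $\beta=\beta'+\beta''$, with $\beta'$ supported in $I$ and $\beta''$ outside $I$. Then $|\beta''|\le sb$, and \eqref{eq:free} gives $|\beta'|\le C|m-A\beta''|$. Hence $|\beta|\le C(1+|m|)$.
\end{proof}

\section{Appendix: The $c$-function}

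The regularity of $c^{-1}$ on $\Xi_u$ is known (\cite{DO}; see also \cite{O}, Theorem 3.25). It also follows at once from the finiteness of $\mu_{Pl}$.

\begin{prop}\label{prop:c}
On each component $\Xi_{P,\delta,u}$ we have $c^{-1}=\nu/\omega$, where $\nu$ and $\omega$ are Laurent polynomials and $\omega$ does not vanish on $T^P_u$. In particular, $c^{-1}$ is smooth on $\Xi_u$.
\end{prop}

\begin{proof}
A root outside $R_P$ does not lie in $\Q R_P$, so it restricts to a nontrivial character of $T^P$. By \eqref{eq:c} we therefore have $c=D/D'$, where $D$ and $D'$ are products of binomials on the lattice $X^P$. Since $\mu_{Pl}$ is finite, $c^{-1}$ is square integrable on $T^P_u$. The coefficients of its Fourier series $g$ thus tend to zero, and $Dg=D'$. By Lemma \ref{lem:divide}(i), $\nu=D_1g$ is a Laurent polynomial. Take $\omega=D_1$. Its factors $1-at^v$ have $|a|\ne1$, so they do not vanish on $T^P_u$.
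\end{proof}

\begin{thebibliography}{DHS}

\bibitem[BCD]{BCD} E.~P. van den Ban, J. Carmona and P. Delorme, \emph{Paquets d'ondes dans l'espace de Schwartz d'un espace sym\'etrique r\'eductif}, J. Funct. Anal. \textbf{139} (1996), 225--243.

\bibitem[DHS]{DHS} P. Delorme, P. Harinck and Y. Sakellaridis, \emph{Paley--Wiener theorems for a $p$-adic spherical variety}, Mem. Amer. Math. Soc. \textbf{269} (2021); arXiv:1410.2279.

\bibitem[DO]{DO} P. Delorme and E.~M. Opdam, \emph{The Schwartz algebra of an affine Hecke algebra}, J. reine angew. Math. \textbf{625} (2008), 59--114; arXiv:math/0312517.

\bibitem[HC]{HC} Harish-Chandra, \emph{Harmonic analysis on real reductive groups II. Wave packets in the Schwartz space}, Invent. Math. \textbf{36} (1976), 1--55.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. \textbf{2} (1989), 599--635.

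\bibitem[O]{O} E.~M. Opdam, \emph{On the spectral decomposition of affine Hecke algebras}, J. Inst. Math. Jussieu \textbf{3} (2004), 531--648; arXiv:math/0101007.

\bibitem[SV]{SV} Y. Sakellaridis and A. Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque \textbf{396} (2017).

\bibitem[St]{St} R.~P. Stanley, \emph{Linear homogeneous Diophantine equations and magic labelings of graphs}, Duke Math. J. \textbf{40} (1973), 607--632.

\bibitem[W]{W} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu \textbf{2} (2003), 235--333.

\bibitem[X]{X} G. Xin, \emph{A fast algorithm for MacMahon's partition analysis}, Electron. J. Combin. \textbf{11} (2004), R58.

\end{thebibliography}
\end{document}
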